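# Stable Matchings with Covering Constraints: A Trichotomy for Fixed-Parameter Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Stable Marriage with Covering Constraints, one seeks a matching that covers a given set of distinguished persons and has as few blocking pairs as possible. Mnich and Schlotter classified the exact complexity of this problem in terms of five quantities: the number $b$ of blocking pairs, the numbers of distinguished women and men, and the maximum list lengths on the two sides. They asked whether fixed-parameter approximation can overcome their hardness results.

We answer this question for every combination of the five quantities. Each combination falls into one of three explicitly described classes. In the first, a constant ratio is attainable in fixed-parameter time. In the second, a ratio quadratic in the parameter is attainable, but no ratio depending only on $b$. In the third, not even ratio $n^{1-\varepsilon}$ is attainable for $n$ persons. The lower bounds assume $\mathsf{FPT}\ne\mathsf{W}[1]$. Under the Exponential Time Hypothesis they also exclude running times with exponent $o(b)$, which is optimal.

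## 1 Introduction

Every instance of Stable Marriage has a stable matching [8], but all its stable matchings leave the same people single [9]. If some of these people have to be matched, as when a hospital needs a minimum number of residents, then blocking pairs cannot be avoided. Hamada, Iwama and Miyazaki [13] proposed to minimize their number.

In the one-to-one setting this is the problem *Stable Marriage with Covering Constraints* (SMC). We are given sets $\mathcal W^\star$ and $\mathcal M^\star$ of *distinguished* women and men, and we call a matching *feasible* if it covers all of them. The goal is a feasible matching with the fewest blocking pairs. The case $\mathcal M^\star=\emptyset$ is called SMC-1.

The main theorem of Mnich and Schlotter [17] determines the exact complexity of SMC for all combinations of five natural quantities. Its central case states that SMC-1 is $\mathsf W[1]$-hard parameterized by the number of blocking pairs plus $|\mathcal W^\star|$. This holds even if all lists have length at most three and follow master lists, and each distinguished woman accepts only one man. Their paper leaves open whether fixed-parameter approximation algorithms exist for the hard cases.

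We settle this question for all cases. The answer separates cases that the exact classification treats alike. For example, the central hard case has a polynomial-time 3-approximation. If the two conditions on the distinguished women are dropped, then even ratio $n^{1-\varepsilon}$ is out of reach in fixed-parameter time.

### 1.1 Our Results

The five quantities are

- the number $b$ of blocking pairs allowed,
- the numbers $|\mathcal W^\star|$ and $|\mathcal M^\star|$, and
- the maximum lengths $\Delta_{\mathcal W}$ and $\Delta_{\mathcal M}$ of the women's and the men's lists.

As in [17], a *restriction* of SMC declares each of them to be *constant* (at most a fixed integer), a *parameter*, or *unbounded*. A quantity is *bounded* if it is constant or a parameter. Let $\kappa$ be the sum of the parameters, and let $n$ be the number of persons in the instance $I$. *FPT time* means time $f(\kappa)|I|^{O(1)}$ for a computable function $f$.

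We call an approximation ratio *unattainable* if both of the following hold:

- no algorithm achieves it in FPT time, unless $\mathsf{FPT}=\mathsf W[1]$;
- no algorithm achieves it in time $f(\kappa)|I|^{o(b)}$ for a computable $f$, unless the Exponential Time Hypothesis (ETH) fails.

A restriction is *elementary* if it makes $b$ constant, or allows no distinguished person, or requires $\Delta_{\mathcal W}\le2$ or $\Delta_{\mathcal M}\le2$.

**Theorem 1.** *Every restriction of SMC has exactly one of the following types.*

**(I)** *The restriction is elementary; or $|\mathcal W^\star|$ and $|\mathcal M^\star|$ are bounded and one of the pairs*
$$\{\Delta_{\mathcal W},\Delta_{\mathcal M}\},\qquad\{\Delta_{\mathcal W},|\mathcal M^\star|\},\qquad\{\Delta_{\mathcal M},|\mathcal W^\star|\}$$
*consists of two constants. Then a constant ratio can be achieved in FPT time.*

**(II)** *The restriction is not of type (I), but $|\mathcal W^\star|$, $|\mathcal M^\star|$ and at least one of $\Delta_{\mathcal W},\Delta_{\mathcal M}$ are bounded. Then ratio $O(\kappa^2)$ can be achieved in FPT time, but ratio $g(b)$ is unattainable for every computable $g$.*

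**(III)** *The restriction is of neither type. Then ratio $g(\kappa)\,n^{1-\varepsilon}$ is unattainable for every computable $g$ and every $\varepsilon>0$.*

*Moreover, under ETH, every non-elementary restriction either is solvable in polynomial time or, for some $\varepsilon>0$, admits no ratio $1+\varepsilon$ in FPT time.*

Table 1 lists the results behind Theorem 1. Each has a *reflection*, obtained by exchanging men and women.

| conditions | parameter | result |
|---|---|---|
| $\Delta_{\mathcal W}\le2$ | none | ratio $2$ (Thm. 6) |
| SMC-1 | $\lvert\mathcal W^\star\rvert+\Delta_{\mathcal W}$ | ratio $\Delta_{\mathcal W}$ (Thm. 3), but not $o(\Delta_{\mathcal W})$ (Cor. 2) |
| none | $\lvert\mathcal W^\star\rvert+\Delta_{\mathcal W}$ | ratio $\Delta_{\mathcal W}(1+3\lvert\mathcal M^\star\rvert)$ (Thm. 3) |
| none | $\lvert\mathcal W^\star\rvert+\lvert\mathcal M^\star\rvert+\Delta_{\mathcal W}+\Delta_{\mathcal M}$ | ratio $\Delta_{\mathcal W}+\Delta_{\mathcal M}$ (Thm. 3) |
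| SMC-1, $\Delta_{\mathcal W},\Delta_{\mathcal M}\le3$ | $b+\lvert\mathcal W^\star\rvert$ | no approximation scheme under ETH (Thm. 5) |
| SMC-1, $\Delta_{\mathcal W}\le3$, $\lvert\mathcal W^\star\rvert=1$ | $b+\Delta_{\mathcal M}$ | no approximation scheme under ETH (Thm. 5) |
| SMC-1, $\Delta_{\mathcal M}\le3$ | $b+\lvert\mathcal W^\star\rvert+\Delta_{\mathcal W}$ | $g(b)$ unattainable (Thm. 4) |
| SMC-1, $\lvert\mathcal W^\star\rvert=1$ | $b+\Delta_{\mathcal W}+\Delta_{\mathcal M}$ | $g(b)$ unattainable (Thm. 4) |
| SMC-1, $\lvert\mathcal W^\star\rvert=1$ | $b$ | $g(b)n^{1-\varepsilon}$ unattainable (Thm. 4) |
| SMC-1, $\Delta_{\mathcal W},\Delta_{\mathcal M}\le3$ | $b$ | $g(b)n^{1-\varepsilon}$ unattainable (Thm. 2) |

*Table 1: Approximability of SMC in FPT time.*

Our reductions also sharpen what is known about exact algorithms. SMC can be solved in time $O(|I|^{b+1})$ [13, 17], and exponent $o(\sqrt b)$ is excluded under ETH in [17, Corollary 1]. Theorem 2 closes this gap by excluding exponent $o(b)$, already for master lists and lists of length three. If, as in that corollary, each distinguished woman also accepts only one man, then Theorem 5 excludes exponent $o(b/\log b)$.

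### 1.2 Related Work

Polynomial-time inapproximability within $n^{1-\varepsilon}$ is known for lower quotas [13] and for forced or forbidden pairs [5]. It is also known for maximum matchings with the fewest blocking pairs [1], even with lists of length three [12]. These results do not address parameterized running times. On the positive side, [17, Theorem 4] finds a feasible matching with at most $(\Delta_{\mathcal M}-1)|\mathcal W^\star|+(\Delta_{\mathcal W}-1)|\mathcal M^\star|$ blocking pairs in polynomial time. Our ratios $2$, $\Delta_{\mathcal W}$ and $\Delta_{\mathcal W}+\Delta_{\mathcal M}$ do not depend on the number of distinguished persons.

Gupta et al. [10] showed that enlarging a stable matching at the price of few blocking pairs is $\mathsf W[1]$-hard, even for lists of constant length. The work closest to ours is by Chen, Roy and Simola [4], who build on that reduction to exclude every ratio $g(b)$ in FPT time for perfect matchings. This applies to SMC when $|\mathcal W^\star|$, $\Delta_{\mathcal W}$ and $\Delta_{\mathcal M}$ are all unbounded. Their instances have long lists on both sides and use $\Theta(k^2)$ blocking pairs to encode a $k$-clique. Corollary 1 strengthens their theorem to lists of length three, master lists, and the optimal exponent.

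Several ingredients of our reductions come from earlier work. Chen, Hermelin, Sorge and Yedidsion [2] reduced Multicolored Independent Set to minimizing blocking pairs in the non-bipartite roommates problem. Replicating conflicts to create a gap is used in [1, 4, 12]. Appending new men to a list, so that being single becomes expensive, is used in [5] and [17, Theorem 6]; our Lemma 3 achieves this effect with men's lists of length three. The gadgets for Theorem 5 adapt those of [17, Theorem 2].

**Organization.** Section 2 fixes notation. Section 3 contains the basic gap reduction, and Section 4 the fixed-parameter approximation algorithms. Section 5 gives lower bounds for few distinguished persons, and Section 6 treats lists of length two. Section 7 derives Theorem 1.

## 2 Preliminaries

Preferences are strict and acceptability is mutual. Acceptable pairs are *edges*, and $|I|$ is the number of persons plus the number of edges. We write $M(x)$ for the partner of $x$ in a matching $M$. Everybody prefers any acceptable partner to being single. An edge *blocks* $M$ if both its endpoints prefer it to their situation in $M$.

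Let $\operatorname{bp}(M)$ be the number of blocking edges, and let $\operatorname{opt}(I)$ be its minimum over the feasible matchings. We assume that a feasible matching exists, which can be tested in polynomial time. An instance has *master lists* if all women's lists are restrictions of one order of the men, and all men's lists are restrictions of one order of the women. We write $\Delta^\star$ for the maximum list length of a distinguished person.

We use the following fact from [17, Proposition 1].

**Proposition 1.** *If $M_s$ is a stable matching and $M$ is any matching, then every path component of $M_s\triangle M$ contains an edge that blocks $M$.*

*Proof.* Let each person on the path pick his or her favorite incident edge of the path. There are more persons than edges, so some edge is picked twice. It blocks whichever of the two matchings does not contain it, and that matching cannot be $M_s$. ∎

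**Describing instances.** We describe instances by digraphs. A node $x$ is a *couple* (a wife $w_x$ and a husband $m_x$ who accept each other), a *source* (only a woman $w_x$), or a *sink* (only a man $m_x$). An arc $x\to y$ stands for the edge $\{w_x,m_y\}$. A couple $x$ is *intact* in a matching that contains $\{w_x,m_x\}$, and *broken* otherwise.

**Parameterized approximation.** An algorithm has *ratio* $\rho$ if, given $(I,b)$ with $\operatorname{opt}(I)\le b$, it returns a feasible matching with at most $\rho b$ blocking pairs; see [16]. Our lower bounds hold for this weak notion. Our algorithms do not need $b$, and their guarantees are relative to $\operatorname{opt}(I)$. Without loss of generality, the functions $f$ and $g$ are non-decreasing with positive integer values.

In *Multicolored Independent Set*, we are given a graph $G=(V,E)$ and a partition of $V$ into non-empty independent sets $V_1,\dots,V_k$. The question is whether some independent set meets every part. We write $|G|=|V|+|E|$. A *2-CSP* has variables over a domain $\Sigma$ and $m$ constraints, each listing the allowed value pairs for two distinct variables. We rely on three known results.

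- **Fact A** [3, 6]. Multicolored Independent Set is $\mathsf W[1]$-hard with parameter $k$. Under ETH it cannot be solved in time $f(k)|G|^{o(k)}$.
- **Fact B** [15, 14]. Under ETH, satisfiability of 2-CSPs cannot be decided in time $f(m)|\Sigma|^{o(m/\log m)}$.
- **Fact C** [11, 7]. Under ETH there are constants $d_0$ and $\delta>0$ with the following property. Among 2-CSPs in which each variable occurs in at most $d_0$ constraints, no algorithm running in time $f(m)|\Sigma|^{O(1)}$ distinguishes satisfiable instances from those in which every assignment violates at least $\delta m$ constraints.

Fact C is the main theorem of Guruswami et al. [11], followed by the standard degree reduction [7, Lemma 4.1]. The parameter in [11] is the number $k$ of variables, but one may assume $m\le2k^2$. Indeed, replacing the $\mu$ constraints on each pair of variables by $\lceil k^2\mu/m\rceil$ copies of their conjunction at most halves the gap.

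## 3 Strong Parameterized Inapproximability of SMC

We begin with the case where lists are short but many women are distinguished.

**Theorem 2.** *For every computable $g$ and every $\varepsilon>0$, ratio $g(b)n^{1-\varepsilon}$ is unattainable for SMC-1 with parameter $b$, even on instances with master lists in which all lists have length at most three.*

The reduction pays exactly one blocking pair for each selected vertex, and any desired amount for each edge between selected vertices.

**Lemma 1.** *Let $G$ be an instance of Multicolored Independent Set, and let $\mu$ be the minimum number of edges spanned by a set with one vertex from each part. For every integer $\lambda\ge1$ one can construct, in time polynomial in $\lambda|G|$, an instance $I(G,\lambda)$ of SMC-1 with*
$$\operatorname{opt}(I(G,\lambda))=k+\lambda\mu .$$
*It has at most $8\lambda|G|$ persons, master lists, and lists of length at most three.*

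*Proof.* A *conflict* is a pair $c=(e,\ell)$ with $e\in E$ and $1\le\ell\le\lambda$. Number the vertices $1,\dots,|V|$ and the conflicts $|V|+1,\dots,|V|+\lambda|E|$. We create the following nodes, each with a *height*.

- For each part $V_i$, there is a source $s_i$ and a sink $t_i$, both of height $0$.
- For each vertex $v$, there are couples $a_v$ and $z_v$ whose height is the number of $v$, and a couple $p_v$ of height $|V|+\lambda|E|+1$.
- For each conflict $c$, there are couples $u_c$ and $d_c$ whose height is the number of $c$. Suppose the edge of $c$ joins $v\in V_i$ and $v'\in V_j$ with $i<j$. Then $u_c$ is an *up-couple* of $v$, and $d_c$ is a *down-couple* of $v'$.

Let $v_1,\dots,v_r$ be the vertices of $V_i$ in increasing order. *Gadget $i$* consists of the two paths
$$s_i\to a_{v_1}\to\dots\to a_{v_r},\qquad z_{v_r}\to\dots\to z_{v_1}\to t_i,$$
and one further path for each $v\in V_i$. This path starts at $a_v$, visits the up-couples of $v$ by increasing height, then $p_v$, then the down-couples of $v$ by decreasing height, and ends at $z_v$. Between the gadgets we add a *conflict arc* $d_c\to u_c$ for each conflict $c$.

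All women are distinguished. Both master lists order persons by decreasing height. For each conflict $c$, we put $m_{d_c}$ before $m_{u_c}$, but $w_{u_c}$ before $w_{d_c}$. Other ties are broken arbitrarily. Every node has in-degree and out-degree at most two, so lists have length at most three. The number of persons is $2k+6|V|+4\lambda|E|\le8\lambda|G|$.

Gadget $i$ is acyclic. It has exactly one $s_i$–$t_i$ path $Q_v$ through $p_v$ for each $v\in V_i$, and no other $s_i$–$t_i$ path. Along $Q_v$, heights strictly increase up to $p_v$ and then strictly decrease.

**Claim 1.** *The feasible matchings are exactly those obtained by choosing one path $Q_v$ in each gadget, taking the arcs of these paths, and leaving all other couples intact.*

*Proof of Claim 1.* These matchings are feasible. Conversely, let $M$ be feasible. Each gadget has as many men as women, and the women of gadget $i$ accept only men of gadgets $1,\dots,i$. By induction on $i$, the women of gadget $i$ are matched to exactly the men of gadget $i$. So $M$ is perfect and uses no conflict arc.

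Among the arcs of $M$ in gadget $i$, one leaves $s_i$ and one enters $t_i$. Every broken couple has one entering and one leaving arc, and intact couples have none. As the gadget is acyclic, these arcs form a single $s_i$–$t_i$ path. ◇

**Claim 2.** *Let $M$ be the feasible matching given by the paths $Q_v$, $v\in X$. Its blocking edges are the edges $\{w_{p_v},m_{p_v}\}$ for $v\in X$, and the conflict arcs belonging to edges spanned by $X$.*

*Proof of Claim 2.* The edge of a broken couple blocks $M$ exactly if both neighbors of the couple on its path are lower. This happens exactly at the couples $p_v$ with $v\in X$.

Next let $x\to y$ be an arc inside a gadget that $M$ does not use. If $y$ is higher than $x$, then $y$ is a couple with no other entering arc in the gadget. So $y$ is intact, and $m_y$ prefers his wife to $w_x$. If $y$ is lower than $x$, then $x$ is a couple with no other leaving arc in the gadget. So $x$ is intact, and $w_x$ prefers her husband to $m_y$. In neither case does the arc block.

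Finally consider a conflict $c$. Let $y$ be the successor of $d_c$ and $x$ the predecessor of $u_c$ within their gadgets. Then $w_{d_c}$ has the list $(m_{d_c},m_{u_c},m_y)$, and $m_{u_c}$ has the list $(w_{u_c},w_{d_c},w_x)$. Hence the conflict arc blocks exactly if both couples are broken, that is, if both endpoints of the edge of $c$ lie in $X$. ◇

Each edge of $G$ has $\lambda$ conflicts, so the two claims give the lemma. ∎

*Proof of Theorem 2.* We may assume $\varepsilon<1$. Fix an integer $r>1/\varepsilon$, and set $b=k$ and $\lambda=(12k\,g(k)|G|)^r$. Every $n\le12\lambda|G|$ satisfies
$$k\,g(k)\,n^{1-\varepsilon}\le12k\,g(k)|G|\cdot\lambda^{1-\varepsilon}<\lambda.\tag{1}$$

Run an algorithm of ratio $g(b)n^{1-\varepsilon}$ on $I(G,\lambda)$. If $G$ is a yes-instance, then by (1) it returns a feasible matching with fewer than $\lambda$ blocking pairs. If $G$ is a no-instance, no such matching exists. The instance has size $(k\,g(k)|G|)^{O(1)}$ and $b=k$, so both lower bounds follow from Fact A. ∎

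The feasible matchings of $I(G,\lambda)$ are exactly its perfect matchings. This gives the following strengthening of the result of [4].

**Corollary 1.** *Theorem 2 also holds for the problem of finding a perfect matching with the fewest blocking pairs.*

## 4 Fixed-Parameter Approximation

The construction above needs many distinguished women. We now show that, for short lists, a large gap cannot be created without many distinguished persons.

**Theorem 3.** *Let $I$ be an instance of SMC.*

**(a)** *In time $\Delta_{\mathcal W}^{|\mathcal W^\star|}\Delta_{\mathcal M}^{|\mathcal M^\star|}|I|^{O(1)}$ one can find a feasible matching with at most $(\Delta_{\mathcal W}+\Delta_{\mathcal M})\operatorname{opt}(I)$ blocking pairs.*

**(b)** *In time $\Delta_{\mathcal W}^{|\mathcal W^\star|}|I|^{O(1)}$ one can find a feasible matching with at most $\Delta_{\mathcal W}(\operatorname{opt}(I)+3|\mathcal M^\star|)$ blocking pairs, and achieve ratio $\Delta_{\mathcal W}(1+3|\mathcal M^\star|)$. The time is polynomial if each distinguished woman accepts only one man.*

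**High-level description.** We reserve a partner for each distinguished person. A reserved partner may prefer other edges, and we hand each such edge to a separate new person, a proxy. Then we compute a stable matching and dismiss the proxies. Each matched proxy leaves one person single, which creates few blocking pairs if that person's list is short. By Proposition 1, matched proxies also certify blocking pairs of every matching that respects the reservations.

A *frame* is a feasible matching $F$ in which every edge contains a distinguished person. For a frame $F$ we use the following terms.

- A *guarantor* is a person whose partner in $F$ is distinguished.
- An edge $\{u,y\}$ *tempts* the guarantor $u$ if $u$ prefers $y$ to $F(u)$.
- Such an edge is *lost* if, in addition, $y$ is covered by $F$ and prefers $u$ to $F(y)$.
- A matching $M$, feasible or not, is *faithful* if $M(x)=F(x)$ whenever $x$ is a tempted guarantor or an endpoint of a lost edge.

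Given $F$, we perform three steps.

**Step 1: Deleting lost edges.** Delete all lost edges, and let $c$ be their number. An edge that tempts both its endpoints is lost, so each remaining edge tempts at most one endpoint.

**Step 2: Introducing proxies.** For each remaining edge $e=\{u,y\}$ that tempts $u$, create a *proxy* $u_e$ of the same sex as $u$. The proxy accepts only $y$ and takes the place of $u$ in the list of $y$. Remove $y$ from the list of $u$. Call the resulting instance $I_F$. Its edges correspond bijectively to the edges of $I$ that are not lost.

**Step 3: Dismissing proxies.** Compute a stable matching $M_s$ of $I_F$. Let $p$ and $p'$ be the numbers of male and female proxies it covers. Delete the edges at proxies from $M_s$, and return the resulting matching $N$.

**Lemma 2.** *The following statements hold.*

**(i)** *$N$ is feasible for $I$, and $\operatorname{bp}(N)\le c+\Delta_{\mathcal W}\,p+\Delta_{\mathcal M}\,p'$.*

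**(ii)** *Every faithful matching is blocked by the $c$ lost edges and by $\max\{p,p'\}$ further edges. Two of these further edges can meet only at a tempted guarantor.*

*Proof.* A matching $M$ of $I$ without tempting edges is also a matching of $I_F$, in which all proxies are single. A non-tempting edge blocks $M$ in $I$ exactly if it does so in $I_F$. An edge $\{u_e,y\}$ blocks $M$ in $I_F$ exactly if $y$ prefers $u$ to $M(y)$. Consequently:

> (∗) An edge that is not lost and blocks $M$ in $I$ also blocks $M$ in $I_F$. If $M$ is faithful, the converse holds as well.

(i) Let $x$ be distinguished and let $u=F(x)$. The edge $\{x,u\}$ tempts nobody, so it is present in $I_F$, where $x$ is the first choice of $u$. By stability, $M_s$ gives $x$ a partner at least as good as $u$. If this partner were a proxy $v_e$, then $e$ would tempt $v$ while $x$ prefers $v$ to $F(x)$. So $e$ would be lost, which is impossible. Hence $N$ covers $x$.

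An edge that blocks $N$ in $I_F$ contains a person whose partners in $N$ and $M_s$ differ. Since a proxy has only one edge, the blocking edge contains the $M_s$-partner of a proxy. These partners are $p$ women and $p'$ men of $I$, and their lists in $I_F$ are no longer than in $I$. The bound now follows from (∗).

(ii) Let $M$ be faithful. The lost edges block $M$ by definition, and $M$ contains no tempting edge. Consider $M_s\triangle M$ in $I_F$. Each proxy covered by $M_s$ is an endpoint of a path component, and its edge belongs to $M_s$.

A path with both end edges in $M_s$ has an odd number of edges, so it joins a man and a woman. Thus the $p$ male proxies lie on distinct paths, and so do the $p'$ female proxies. Proposition 1 gives $\max\{p,p'\}$ pairwise disjoint edges that block $M$ in $I_F$. By (∗) they block $M$ in $I$. There, two of them can meet only at a person for whom a proxy was created. ∎

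*Proof of Theorem 3.* Let $M$ be an optimal matching. In both parts we return the best matching found over all choices.

(a) A frame is determined by the partners of the distinguished persons, so we can try all frames in the stated time. One of them is contained in $M$, and $M$ is faithful to it. For this frame, Lemma 2 gives
$$\operatorname{bp}(N)\le(\Delta_{\mathcal W}+\Delta_{\mathcal M})(c+\max\{p,p'\})\le(\Delta_{\mathcal W}+\Delta_{\mathcal M})\operatorname{opt}(I).$$

(b) We guess only the set $F_0$ of edges of $M$ at distinguished women. The number of guesses is at most the product of their list lengths. By a bipartite matching computation, we extend $F_0$ to an arbitrary frame $F$. For the correct guess such a frame exists.

There are $|\mathcal M^\star|$ female guarantors. Let $D$ be the set of edges that tempt one of them, so $|D|\le\Delta_{\mathcal W}|\mathcal M^\star|$. We run Steps 1–3 with frame $F$ on the instance $I-D$. No woman is tempted there, so $p'=0$. By Lemma 2(i), the result $N$ is feasible and has at most $|D|+c+\Delta_{\mathcal W}\,p$ blocking pairs in $I$.

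In $I-D$, every tempted guarantor is a man, so he is covered by $F_0$. Let $y$ be the woman of a lost edge of $I-D$. She is not a guarantor, since otherwise that edge would belong to $D$. Her edge in $F$ contains a distinguished person, so she is distinguished herself, and $F_0$ covers her too. As $F_0\subseteq M\setminus D$, the matching $M'=M\setminus D$ is faithful in $I-D$.

We have $|M\cap D|\le|\mathcal M^\star|$, so at most $2|\mathcal M^\star|$ persons are matched differently by $M$ and $M'$. None of them is covered by $F_0$. Hence each of them lies on no lost edge, and on at most one of the $p$ further edges that Lemma 2(ii) gives for $M'$. Every edge that blocks $M'$ and avoids these persons also blocks $M$. So $\operatorname{opt}(I)\ge c+p-2|\mathcal M^\star|$, and
$$\operatorname{bp}(N)\le\Delta_{\mathcal W}|\mathcal M^\star|+\Delta_{\mathcal W}(c+p)\le\Delta_{\mathcal W}\bigl(\operatorname{opt}(I)+3|\mathcal M^\star|\bigr).$$

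This gives the stated ratio if $\operatorname{opt}(I)\ge1$. If $\operatorname{opt}(I)=0$, then every stable matching of $I$ is feasible [9], so it suffices to test one stable matching first. ∎

## 5 SMC with Few Distinguished Persons

We next show the limits of Theorem 3. Section 5.1 shows that its ratio must grow with the list lengths. Section 5.2 shows that, even for lists of length three, the ratio cannot be brought arbitrarily close to one.

### 5.1 Growing list lengths

**Theorem 4.** *Let $g$ be computable and let $\varepsilon>0$. The following statements hold for SMC-1 with $\Delta^\star=1$.*

**(a)** *Ratio $g(b)$ is unattainable with parameter $b+|\mathcal W^\star|+\Delta_{\mathcal W}$, even with master lists and $\Delta_{\mathcal M}\le3$.*

**(b)** *Ratio $g(b)$ is unattainable with parameter $b+\Delta_{\mathcal W}+\Delta_{\mathcal M}$, even if $|\mathcal W^\star|=1$.*

**(c)** *Ratio $g(b)n^{1-\varepsilon}$ is unattainable with parameter $b$, even if $|\mathcal W^\star|=1$.*

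The proof rests on a lemma that simulates any number of covering constraints by a few.

**Lemma 3.** *Let $I$ be an instance of SMC-1 with $\mathcal W^\star\neq\emptyset$ and lists of length at most three. Let $q,d\ge1$ be integers and let $\lambda=qd$. There is an instance $J$ of SMC-1 with exactly $q$ distinguished women and $\Delta^\star=1$ such that*
$$\min\{\operatorname{opt}(I),\lambda\}\le\operatorname{opt}(J)\le\operatorname{opt}(I).$$
*It can be built in either of two versions.*

- *The* narrow *version has $\Delta_{\mathcal M}\le\max\{3,d+1\}$ and $\Delta_{\mathcal W}\le\lambda+3$, and takes time $2^{O(\lambda)}|I|^{O(1)}$. If $d=1$ and $I$ has master lists, then so does $J$.*
- *The* wide *version has $2\lambda+2q$ more persons than $I$, and takes time polynomial in $|I|+\lambda$.*

*Proof.* The distinguished women of $I$ form *layer $0$*; they are not distinguished in $J$. We add layers $1,\dots,\lambda$, each a sequence of new couples. For all $j<\ell$, each woman $w$ of layer $j$ is assigned a man $e_\ell(w)$ of layer $\ell$, called her *entry*.

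In the narrow version, layer $\ell$ has one couple for each woman of an earlier layer, and its husband is that woman's entry. So layer $\ell$ has $2^{\ell-1}$ times as many women as layer $0$. In the wide version, layer $\ell$ is a single couple, whose husband is the entry of all women of earlier layers.

We also add $q$ *guard* couples, and assign $d$ of the layers $1,\dots,\lambda$ to each. The wife in a guard couple accepts only her husband. These $q$ wives are the distinguished women of $J$.

For a woman $w$ of layer $j\ge1$, let $\operatorname{next}(w)$ be the husband of the following couple of her layer. If her couple is the last one, let it be the husband of the guard of her layer. Her list is
$$\bigl(\text{her husband},\ \operatorname{next}(w),\ e_{j+1}(w),\ \dots,\ e_\lambda(w)\bigr).$$
A woman $w$ of layer $0$ appends $e_1(w),\dots,e_\lambda(w)$ to her old list. Every new man ranks the women who accept him by increasing layer, with his wife last. All other lists are unchanged.

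In the narrow version, a man of a layer accepts only his wife, the preceding woman of his layer, and the woman whose entry he is. The husband of a guard accepts $d+1$ women. This gives the bounds on list lengths. If $d=1$, we extend both master lists of $I$ by layer $1$, its guard, layer $2$, its guard, and so on.

For the upper bound, extend an optimal matching of $I$ by leaving all new couples intact. Each new woman has her first choice, and each woman of layer $0$ prefers her partner to all new men. So no new blocking pair arises.

For the lower bound, let $M$ be feasible for $J$. All guards are intact. Call a woman of layer $0$ *displaced* if she is not matched to a man of $I$. Call a woman of a later layer *displaced* if her couple is broken.

Suppose first that no woman of layer $0$ is displaced. Then no edge of $M$ joins an old and a new person. So $M$ restricts to a feasible matching of $I$ whose blocking pairs all block $M$, and $\operatorname{bp}(M)\ge\operatorname{opt}(I)$.

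Now suppose that some woman $w_0$ of layer $0$ is displaced. In each layer $j\ge1$ that has a displaced woman, let $w_j$ be the last one. Then $\operatorname{next}(w_j)$ is matched to his wife. So each $w_j$, including $w_0$, is single or matched to one of her entries.

Fix $\ell\in\{1,\dots,\lambda\}$, and let $j\le\ell$ be the largest index such that layer $j$ has a displaced woman. We define an edge $\pi_\ell$.

- If $j=\ell$, let $\pi_\ell=\{w_\ell,\operatorname{next}(w_\ell)\}$. The woman prefers this man to all her entries.
- If $j<\ell$, let $\pi_\ell=\{w_j,e_\ell(w_j)\}$. All couples of layers $j+1,\dots,\ell$ are intact. So $w_j$ is single or matched to an entry beyond layer $\ell$, and she prefers $e_\ell(w_j)$.

In both cases the man is matched to his wife, whom he ranks last. Hence $\pi_\ell$ blocks $M$.

The index $\ell$ can be read off from $\pi_\ell$: it is the layer of the man, unless he belongs to a guard, in which case it is the layer of the woman. So the edges $\pi_1,\dots,\pi_\lambda$ are distinct, and $\operatorname{bp}(M)\ge\lambda$. ∎

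*Proof of Theorem 4.* Set $b=k$ and apply Lemma 3 to $I(G,\lambda)$. By Lemma 1,
$$\operatorname{opt}(J)\le k\ \text{ if $G$ is a yes-instance},\qquad\operatorname{opt}(J)\ge\lambda\ \text{ otherwise}.\tag{2}$$

For (a) and (b), let $\lambda=k\,g(k)+1$ and use the narrow version. Take $(q,d)=(\lambda,1)$ for (a), and $(q,d)=(1,\lambda)$ for (b). All five quantities are bounded by a computable function of $k$, and $|J|\le2^{O(\lambda)}|G|^{O(1)}$. By (2), an algorithm of ratio $g(b)$ decides $G$.

For (c), choose $\lambda$ as in the proof of Theorem 2 and use the wide version with $(q,d)=(1,\lambda)$. It has at most $8\lambda|G|+2\lambda+2\le12\lambda|G|$ persons. By (1) and (2), an algorithm of ratio $g(b)n^{1-\varepsilon}$ decides $G$.

In all three cases, Fact A completes the proof. ∎

The same instances show that the ratio $\Delta_{\mathcal W}$ of Theorem 3 has the right order of growth. They also show that the bound $(\Delta_{\mathcal M}-1)|\mathcal W^\star|$ of [17] cannot be beaten by a single blocking pair, even when a far better matching exists.

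**Corollary 2.** *Consider SMC-1 with parameter $b+|\mathcal W^\star|+\Delta_{\mathcal W}+\Delta_{\mathcal M}$.*

**(a)** *Ratio $\rho(\Delta_{\mathcal W})$ is unattainable for every computable non-decreasing $\rho$ with $\rho(x)=o(x)$.*

**(b)** *For every fixed $\Delta\ge3$ and computable $g$, it is $\mathsf W[1]$-hard to distinguish $\operatorname{opt}(I)\le b$ from $\operatorname{opt}(I)=(\Delta-1)|\mathcal W^\star|$ on instances with $\Delta_{\mathcal M}=\Delta$ and $|\mathcal W^\star|>b+g(b)$.*

*Proof.* We use the narrow version and (2). For (a), search for a $\lambda$ with $k\,\rho(\lambda+3)<\lambda$, and take $(q,d)=(\lambda,1)$. For (b), take $d=\Delta-1$ and $q=k+g(k)+1$. The lower bound $\lambda=(\Delta-1)q$ for no-instances then equals the upper bound of [17, Theorem 4]. ∎

### 5.2 Lists of length three

**Theorem 5.** *Assume ETH. There is an $\varepsilon>0$ such that, in each of the following two cases, SMC-1 with $\Delta^\star=1$ admits no ratio $1+\varepsilon$ in FPT time and cannot be solved exactly in time $f(\kappa)|I|^{o(b/\log b)}$.*

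**(a)** *The parameter is $b+|\mathcal W^\star|$, there are master lists, and $\Delta_{\mathcal W},\Delta_{\mathcal M}\le3$.*

**(b)** *The parameter is $b+\Delta_{\mathcal M}$, and we have $|\mathcal W^\star|=1$ and $\Delta_{\mathcal W}\le3$.*

In both cases, Theorem 3(b) achieves ratio $3$ in polynomial time.

*Proof.* Take a 2-CSP with $m$ constraints. We may assume that every variable occurs in a constraint and that every constraint allows some pair. An *item* is a variable or a constraint. Let $b$ be the number of items, so $m\le b\le3m$.

The *options* of a variable are its values, and the options of a constraint are its allowed pairs. Options of different items are regarded as distinct. Each option of a constraint has two *tests*, which *target* the two variable options of which it consists. Fix a linear order of all tests and of all options. We build a gadget for each item.

- For an item with options $o_1<\dots<o_r$, create a source $s$, a couple $a_o$ for each option $o$, and the *chain* $s\to a_{o_1}\to\dots\to a_{o_r}$.
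- For each test $\tau$, create a couple $q_\tau$ in the gadget of its constraint, a couple $r_\tau$ in the gadget of its variable, and the arc $q_\tau\to r_\tau$.
- For a constraint option $o$ with tests $\tau<\tau'$, create a sink $t_o$ and the path $a_o\to q_\tau\to q_{\tau'}\to t_o$. This path is the *route* of $o$.
- For a variable $x$ with options $o_1<\dots<o_r$, create couples $y_o,z_o,c_o$ for each option $o$, a sink $t_x$, and a couple $h_x$. Add the arcs $y_o\to c_o$ and the paths
$$z_{o_1}\to\dots\to z_{o_r}\to t_x,\qquad c_{o_1}\to\dots\to c_{o_r}\to h_x.$$
For each option $o$, add a path that starts at $a_o$, visits the couples $r_\tau$ of the tests targeting $o$ in increasing order, and then visits $y_o$ and $z_o$. Continued along the $z$-nodes to $t_x$, this path is the *route* of $o$.

The distinguished women are those of the sources and of the couples $h_x$. There are at most $2b$ of them, and each accepts one man. Both master lists follow this order of the nodes, best first:

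1. the $a$-nodes, each chain in reverse;
2. the nodes $q_\tau,r_\tau$, for each test $\tau$ in turn;
3. the nodes $y_o,z_o,c_o$, for each variable option $o$ in turn;
4. all other nodes.

All lists have length at most three, and the instance has size $O(m|\Sigma|^2)$. Chain arcs lead to a better node, and all other arcs lead to a worse node. The order also gives the following property.

> (∗∗) If $u\to v$ is an arc of a route and $u$ is not a $y$-node, then $w_u$ is the first choice of $m_v$.

**Claim 3.** *If the 2-CSP is satisfiable, then some feasible matching has $b$ blocking pairs.*

*Proof of Claim 3.* A satisfying assignment selects one option $o$ of each item. Take the arcs of the chain up to $a_o$ and the arcs of the route of $o$, and leave all other couples intact. This matching is feasible. In a broken couple before $a_o$ the wife gains, and in one after $a_o$ the husband gains. So the only couples whose edges block are the $b$ selected couples $a_o$.

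An unused chain arc ends at an intact couple, whose husband prefers his wife. Let $u\to v$ be any other unused arc. If $u$ is intact, or is a broken $a$-node or $y$-node, then $w_u$ prefers her partner to $m_v$. Otherwise the arc is $q_\tau\to r_\tau$ for a test of a selected option. The target of $\tau$ is then selected as well, so $m_{r_\tau}$ has his first choice by (∗∗). Hence no arc blocks. ◇

Now let $M$ be any feasible matching. For each item, follow the arcs of $M$ from the source along the chain as far as possible, ending at some $a_o$. We say that the item *selects* $o$. The edge $\{w_{a_o},m_{a_o}\}$ blocks $M$, because the husband has a worse partner and the wife has no better one.

Call the item *clean* if this is the only blocking pair containing a woman of its gadget. At most $\operatorname{bp}(M)-b$ items are not clean.

**Claim 4.** *If a clean variable $x$ selects $o$, then $M$ contains the route of $o$, and all couples $r_\tau$ on the routes of the other options of $x$ are intact.*

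*Proof of Claim 4.* The couple $h_x$ is intact. If some $c$-node of the gadget were broken, then the wife of the last broken one would be single and would block with the next husband. So all $c$-nodes of the gadget are intact.

Let $u$ be a broken couple on a route of $x$, and suppose that $u$ is either $a_o$ or not an $a$-node. Then $M$ contains the next arc of that route, for otherwise $w_u$ would be single. If $u=y_{o'}$, she would block with $m_{c_{o'}}$. In all other cases she would block with the next man of the route, by (∗∗). By induction, $M$ contains the whole route from $u$ to $t_x$.

In particular, $M$ contains the route of $o$. If a couple $r_\tau$ on another route were broken, then $M$ would contain the rest of that route too. The two routes enter some $z$-node by different arcs, which is impossible in a matching. ◇

**Claim 5.** *If a constraint and both its variables are clean, then the values selected by the two variables satisfy the constraint.*

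*Proof of Claim 5.* Let the constraint select $o$, with tests $\tau<\tau'$. By (∗∗) and cleanness, $M$ contains $a_o\to q_\tau$, so $q_\tau$ is broken. If $r_\tau$ were intact, the arc $q_\tau\to r_\tau$ would block. So $r_\tau$ is broken.

By Claim 4, the target of $\tau$ is selected, and $m_{r_\tau}$ is matched along its route. He is therefore not matched to $w_{q_\tau}$. By (∗∗) and cleanness, $M$ contains $q_\tau\to q_{\tau'}$. The same argument now shows that the target of $\tau'$ is selected. ◇

By Claims 3 and 5, the optimum equals $b$ exactly if the 2-CSP is satisfiable. Fact B thus gives the lower bound for exact algorithms.

Suppose next that each variable occurs in at most $d_0$ constraints. By Claim 5, the selected assignment violates at most $d_0(\operatorname{bp}(M)-b)$ constraints. If every assignment violates at least $\delta m$ constraints, then the optimum is at least
$$b+\frac{\delta m}{d_0}\ \ge\ \Bigl(1+\frac{\delta}{3d_0}\Bigr)b.$$
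Fact C now proves (a), for any $\varepsilon<\delta/(3d_0)$.

For (b), consider the men accepted by the distinguished women. Each of them is matched to his distinguished woman in every feasible matching. He accepts exactly one other woman, whom he prefers, and these other women are distinct.

Merge all these men into one man, who keeps their positions in the lists of the other women. Merge all distinguished women into one woman, whom he ranks last. The feasible matchings of the two instances correspond bijectively and have the same numbers of blocking pairs. The new instance has $|\mathcal W^\star|=1$, $\Delta_{\mathcal W}\le3$ and $\Delta_{\mathcal M}\le2b+1$, which proves (b). ∎

## 6 SMC with Lists of Length at most Two on One Side

SMC remains $\mathsf{NP}$-hard when $\Delta_{\mathcal W}=2$ [17, Theorems 9 and 10]. In this case a constant ratio needs no parameter at all.

**Theorem 6.** *If $\Delta_{\mathcal W}\le2$, then a feasible matching with at most $2\operatorname{opt}(I)$ blocking pairs can be found in polynomial time.*

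**High-level description.** We bound the number of blocking pairs from above by a sum of costs, each depending on the partner of one person only. Such a sum can be minimized exactly. The bound overcounts only at endpoints of alternating paths, and Proposition 1 pays for these errors.

*Proof.* Fix a stable matching $M_s$. Let $Z_0$ and $Z_1$ be the sets of non-distinguished women who are, respectively, single and matched in $M_s$. Call an edge $\{m,w\}$ *counted* if $m$ is the first choice of $w$, or if $w\in Z_0$.

In a matching $M$, the *cost* of a man is the number of counted edges that he prefers to his situation in $M$. A woman has cost $1$ if she belongs to $Z_1$ and is single in $M$, and cost $0$ otherwise. Let $c(M)$ be the total cost. Each person's cost depends only on that person's partner. So a feasible matching minimizing $c$ can be found by one minimum-weight bipartite matching computation. We return this matching. The next two claims prove the ratio.

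**Claim 6.** *Every feasible matching $M$ satisfies $\operatorname{bp}(M)\le c(M)$.*

*Proof of Claim 6.* Each counted blocking edge contributes to the cost of its man. If a blocking edge $\{m,w\}$ is not counted, then $m$ is the second and last choice of $w$. So $w$ is single in $M$, and hence not distinguished. As $w\notin Z_0$, she belongs to $Z_1$ and has cost $1$. Each woman lies on at most one such edge. ◇

**Claim 7.** *Some feasible matching has cost at most $2\operatorname{opt}(I)$.*

*Proof of Claim 7.* Let $M$ be optimal. Obtain $M'$ from $M_s$ by switching along those path components of $M_s\triangle M$ that have a distinguished endpoint. Every person is matched in $M'$ as in $M$ or as in $M_s$. A distinguished person who is single in $M_s$ is an endpoint of a switched path. Hence $M'$ is feasible.

Every man has cost $0$ in $M_s$, because a counted edge that he prefers would block $M_s$. So no man has a larger cost in $M'$ than in $M$.

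Let $A$ be the set of women of $Z_0$ who are matched in $M$. Let $B$ be the set of women of $Z_1$ who are single in $M'$. An edge that contributes to a man's cost in $M$ either blocks $M$ or joins a woman of $A$ to her second choice. Therefore
$$c(M')\le\operatorname{bp}(M)+|A|+|B|.$$

Each woman of $A\cup B$ is a non-distinguished endpoint of a path component of $M_s\triangle M$. No path has two such endpoints. Indeed, a path ending in $B$ was switched, so its other endpoint is distinguished. A path with both endpoints in $A$ would have both end edges in $M$, so it would join a man and a woman. Proposition 1 now gives $|A|+|B|\le\operatorname{bp}(M)$. ◇ ∎

## 7 Discussion

It remains to check that the results above cover every restriction.

*Proof of Theorem 1.* **Type (I).** If $b$ is constant, SMC is solvable in polynomial time [17, Observation 1]. If nobody is distinguished, a stable matching is optimal. If one side has lists of length at most two, Theorem 6 or its reflection applies.

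In the remaining cases, $|\mathcal W^\star|$ and $|\mathcal M^\star|$ are bounded. If $\Delta_{\mathcal W}$ and $\Delta_{\mathcal M}$ are constant, we use Theorem 3(a). If $\Delta_{\mathcal W}$ and $|\mathcal M^\star|$ are constant, we use Theorem 3(b). If $\Delta_{\mathcal M}$ and $|\mathcal W^\star|$ are constant, we use its reflection.

For the rest of the proof, the restriction is non-elementary. So $b$ is not constant, lists of length three are allowed on both sides, and a distinguished person is allowed on at least one side.

**Type (II).** Theorem 3(b) or its reflection gives ratio $O(\kappa^2)$ in FPT time. For the lower bound, suppose first that neither list length is constant. Then Theorem 4(b) or its reflection applies. Otherwise, by symmetry, $\Delta_{\mathcal M}$ is constant. As the restriction is not of type (I), neither $\Delta_{\mathcal W}$ nor $|\mathcal W^\star|$ is constant, and Theorem 4(a) applies.

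**Type (III).** If $|\mathcal W^\star|$ or $|\mathcal M^\star|$ is unbounded, we use Theorem 2 or its reflection. Otherwise both list lengths are unbounded, and we use Theorem 4(c) or its reflection. In both cases the hard instances have $\kappa\le b+6$, so a function of $\kappa$ is bounded by a function of $b$.

**Approximation schemes.** If the restriction bounds $\Delta_{\mathcal M}|\mathcal W^\star|+\Delta_{\mathcal W}|\mathcal M^\star|$ by a constant, then SMC is solvable in polynomial time [17, Theorem 7]. Otherwise, by symmetry, it does not bound $\Delta_{\mathcal M}|\mathcal W^\star|$ by a constant. If $|\mathcal W^\star|$ is not constant, Theorem 5(a) applies. If it is constant, then a distinguished woman is allowed and $\Delta_{\mathcal M}$ is not constant, so Theorem 5(b) applies. ∎

Theorems 2, 4 and 5 concern SMC-1. They therefore also hold for the Hospitals/Residents problem with lower quotas and incomplete lists, already when all upper quotas equal one.

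Two quantitative questions remain open. First, we have not determined the best constants for type (I). For SMC-1 with lists of length three and parameter $b+|\mathcal W^\star|$, the best ratio lies between $1+\varepsilon$ and $3$ under ETH. Second, in the same case, we do not know whether the factor $\log b$ in Theorem 5 can be removed.
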